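\documentclass[preprint,12pt,authoryear]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{hyperref}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hats}{\hat{s}}
\newcommand{\hatp}{\hat{p}}
\newcommand{\Dnull}{\mathcal{D}^{\rm null}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Cross-conformal prediction for arbitrary folds with $1-2\alpha$ coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cross-conformal prediction and CV+ use each of $n$ observations both for training and for calibration, at the cost of $K$ model fits. Their coverage is at least $1-2\alpha$ in the leave-one-out case, but for general $K$ the available guarantees lose an additional term, which can be of order $n^{-1/2}$. We prove that this term is not needed. For exchangeable data, the probability of miscoverage is at most $2\lfloor\alpha(n+1)\rfloor/(n+2)<2\alpha$, whatever the number and the sizes of the folds. The proof embeds the problem in a multiple Monte Carlo test, where every observation is a test point and groups of tests share a null sample. The bound is attained with two folds, and for independent data it is asymptotically sharp as $K$ grows. As a consequence, twice the cross-conformal p-value is a valid p-value down to the resolution $2/(n+1)$. This permits novelty detection with error control when a single null sample serves for both training and calibration.
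\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

We consider a null sample $\Dnull=(Z_1,\dots,Z_n)$ and a test point $Z_{n+1}$, and ask whether the test point conforms to the sample according to a score that must itself be learned from $\Dnull$. The cross-conformal method of \cite{Vovk2015} divides $\Dnull$ into $K$ folds. Each fold is compared with the test point under a score trained on the other folds, and the $n$ comparisons are pooled into one p-value $\hatp$. Our aim is to bound $\Pbb(\hatp\le\alpha)$ with no condition on the distribution of the data or on the stability of the learning algorithm.

The question arises whenever data are too scarce to set a calibration sample aside. In regression, $\Pbb(\hatp\le\alpha)$ is the miscoverage of the cross-conformal prediction set, and it bounds the miscoverage of the CV+ interval of \cite{Barber2021}. In novelty detection it is the type I error \citep{Hennhofer2024}.

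For $K=n$, \cite{Barber2021} proved the bound $2\alpha$ and showed that the factor two is necessary. For general $K$ two bounds are known. \cite{Vovk2018} average the $K$ fold-wise p-values and obtain $2\alpha$ plus a term of order $K/n$. \cite{Barber2021} extend their leave-one-out argument and obtain $2\alpha$ plus a term of order $1/K$. Together these give $2\alpha+\sqrt{2/n}$. An additive term is still present in the monograph of \citet[Theorems 6.1 and 6.2]{Angelopoulos2024} and in \cite{Gasparin2025}, and it is not small: for $n=100$, $K=10$ and $\alpha=0.05$ the guaranteed coverage is $0.82$ rather than $0.90$. One can avoid it by modifying the method \citep{Vovk2018,Gasparin2025}, or asymptotically by assuming stability \citep{Lei2025,Amann2025}. A recent preprint \citep{Preprint2026} studies the jackknife+ through the p*-variables of \cite{Wang2024}, carries this viewpoint over to folds of equal size, and relates it to the guarantees above. To our knowledge, it has remained open whether the unmodified method satisfies the bound $2\alpha$ for every $K$.

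In a different context, \cite{Biscio2025} observed that multiple Monte Carlo testing is a case of conformal novelty detection \citep{Bates2023,Marandon2024}. Many tests can then be run against one shared null sample, because exchangeability controls the dependence that the sharing creates.

We answer the question in the affirmative, with a construction that resembles this sharing. We let each of the $n+1$ observations take the role of the test point. The tests whose test point and $k$-th fold make up the same set of observations then form a multiple Monte Carlo test with a shared null sample. Comparing the tests within such groups gives
\begin{equation*}
    \Pbb(\hatp\le\alpha)\le\frac{2\lfloor\alpha(n+1)\rfloor}{n+2}<2\alpha
\end{equation*}
for every $n$ and $K$. The folds may have different sizes and use different algorithms, and only the $n+1$ observations at hand need to be exchangeable. The bound $2\alpha$ also holds for repeated cross-validation and other overlapping designs.

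Section~\ref{sec:background} fixes the notation and recalls the known guarantees. Section~\ref{sec:main} contains the main theorem, its proof, and two results on sharpness. Section~\ref{sec:applications} draws the consequences for prediction and for multiple testing, Section~\ref{sec:numerical} compares the bounds numerically, and Section~\ref{sec:conclusion} concludes. A variance inequality and the worst-case examples are proved in the appendices.

\section{Background}\label{sec:background}

\subsection{Cross-conformal p-values}

We write $[n]=\{1,\dots,n\}$. The following definition covers the usual ways of holding out data.

\begin{definition}[Holdout design]\label{def:design}
    A holdout design consists of nonempty sets $I_1,\dots,I_K\subset[n]$, called folds, and weights $w_1,\dots,w_K>0$ such that
    \begin{equation}\label{eq:balance}
        \sum_{k:\,i\in I_k}w_k=1\qquad\text{for every }i\in[n].
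    \end{equation}
    It is a partition design if the folds are disjoint, in which case all $w_k=1$.
\end{definition}

Ordinary $K$-fold cross-validation is a partition design. Repeating it $r$ times gives a holdout design with weights $1/r$. Leaving out every subset of a given size also gives a holdout design.

For each $k$, let $\hats_k(z;\mathcal D)$ be a measurable real-valued score, large when $z$ is atypical in view of the training data $\mathcal D$. Put $\mathcal D_{-k}=(Z_i)_{i\in[n]\setminus I_k}$.

\begin{definition}[Cross-conformal p-value \citep{Vovk2015}]\label{def:pvalue}
    Let
    \begin{equation*}
        C_k=\sum_{i\in I_k}\one\big[\hats_k(Z_i;\mathcal D_{-k})\ge\hats_k(Z_{n+1};\mathcal D_{-k})\big],
        \qquad L=\sum_{k=1}^Kw_kC_k .
    \end{equation*}
    The cross-conformal p-value is $\hatp=(1+L)/(n+1)$.
\end{definition}

Vovk's definition is the case of a partition design and a single score. We work under two assumptions:
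\begin{enumerate}[label=($\mathcal{A}$\arabic*)]
    \item each $\hats_k(z;\mathcal D)$ is unchanged when the entries of $\mathcal D$ are permuted;\label{A:sym}
    \item $Z_1,\dots,Z_{n+1}$ are exchangeable, and the design is fixed or independent of the data.\label{A:exch}
\end{enumerate}
Ties among the scores are allowed.

\subsection{Known guarantees and p*-variables}

We state the earlier bounds for comparison. They are not used in our proofs.

\begin{theorem}[\citealp{Vovk2018,Barber2021}]\label{thm:known}
    Let the data be independent and identically distributed (iid), and consider a partition into $K$ folds of size $n/K$ with a single score satisfying~\ref{A:sym}. Then
    \begin{equation*}
        \Pbb(\hatp\le\alpha)\le2\alpha+\min\Big\{2(1-\alpha)\frac{K-1}{n+K},\ \frac{1-K/n}{K+1}\Big\}\le2\alpha+\sqrt{2/n}.
    \end{equation*}
\end{theorem}

The first term in the minimum uses only that each $(1+C_k)/(|I_k|+1)$ is a valid p-value, together with the validity of twice an average of p-values \citep{Ruschendorf1982,VovkWang2020}. The second is obtained by completing the test point to an extra fold and counting the outcomes of a tournament between the observations. Its source is that two points of the same fold are never compared.

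Our main result is most conveniently phrased with the following notion.

\begin{definition}[p*-variable \citep{Wang2024}]\label{def:pstar}
    A nonnegative random variable $P$ is a p*-variable if $\Ebb[(u-P)_+]\le u^2/2$ for all $u>0$.
\end{definition}

Since $\one[P\le u]\le(2u-P)_+/u$, every p*-variable satisfies
\begin{equation}\label{eq:two}
    \Pbb(P\le u)\le2u,\qquad u>0.
\end{equation}

\section{Controlling the type I error with cross-conformal p-values}\label{sec:main}

\subsection{Main result}

\begin{theorem}[Validity for arbitrary folds]\label{thm:main}
    Under \ref{A:sym} and \ref{A:exch}, and for every holdout design, $(1+L)/(n+2)$ is a p*-variable. In particular,
    \begin{equation}\label{eq:tail}
        \Pbb(L\le t)\le\frac{2(t+1)}{n+2},\qquad t\ge0,
    \end{equation}
    and $\Pbb(\hatp\le\alpha)<2\alpha$ for all $\alpha\in(0,1)$. For a partition design,
    \begin{equation}\label{eq:partition}
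        \Pbb(\hatp\le\alpha)\le\frac{2\lfloor\alpha(n+1)\rfloor}{n+2}.
    \end{equation}
\end{theorem}

For example, the probability that the test point has a larger score than every member of every fold is at most $2/(n+2)$. For this event and $K$ of order $\sqrt n$, Theorem~\ref{thm:known} only gives a bound of order $n^{-1/2}$.

\subsection{Monte Carlo tests with a shared null sample}\label{sec:proof}

Consider a finite set $B$ of points with scores $S(x)$, $x\in B$. Each $x\in B$ can be tested against the null sample $B\setminus\{x\}$, and its Monte Carlo p-value is $(1+c(x))/|B|$, where
\begin{equation}\label{eq:count}
    c(x)=\big|\{y\in B\setminus\{x\}:S(y)\ge S(x)\}\big| .
\end{equation}
These tests share their data, so their p-values cannot all be small. The next lemma expresses this. It is a weighted form of the tournament count of \cite{Barber2021}.

\begin{lemma}\label{lem:block}
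    Let $q(x)$ and $h(x)$, $x\in B$, be real numbers such that $g(x)=q(x)+h(x)$ lies in $[0,1]$. Then
    \begin{equation*}
        2\sum_{x\in B}g(x)c(x)\ \ge\ \sum_{x\in B}\Big\{\big(2g(x)-q(x)\big)\sum_{y\in B\setminus\{x\}}q(y)-h(x)^2\Big\}.
    \end{equation*}
\end{lemma}
\begin{proof}
    An unordered pair $\{x,y\}$ contributes $g(x)$, $g(y)$ or both to $\sum_xg(x)c(x)$. Its contribution is thus at least $\min\{g(x),g(y)\}\ge g(x)g(y)$. Summing over ordered pairs,
    \begin{align*}
        2\sum_xg(x)c(x)&\ge\sum_{x\ne y}g(x)g(y)\\
        &=\sum_{x\ne y}\big(q(x)+2h(x)\big)q(y)+\Big(\sum_xh(x)\Big)^2-\sum_xh(x)^2 .
    \end{align*}
    Drop the squared sum and note that $q+2h=2g-q$.
\end{proof}

We shall apply Lemma~\ref{lem:block} once for each fold. The terms $h(x)^2$ will measure how much a rejection depends on the content of that fold. The second lemma shows that their total is bounded independently of $K$ and of the fold sizes.

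\begin{lemma}\label{lem:variance}
    Fix a holdout design, and let $\rho$ be a uniformly random bijection from $[n]$ onto a set of $n$ labels. For every real-valued function $f$ of $\rho$,
    \begin{equation*}
        \sum_{k=1}^Kw_k\Var\big(\Ebb[f\mid\rho(I_k)]\big)\le2\Var(f),
    \end{equation*}
    where $\rho(I_k)$ is the unordered set of labels in the $k$-th fold.
\end{lemma}

This is a variance version of the Brascamp--Lieb type inequalities on the symmetric group of \cite{Carlen2006} and \cite{Barthe2011}, and we claim no novelty for it. A short proof is given in \ref{app:variance}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    \emph{Step 1: reduction to a random permutation.}
    By conditioning, we may take the design to be fixed. Let $\sigma$ be a uniformly random permutation of $[n+1]$, independent of the data. By \ref{A:exch}, the law of $L$ is unchanged if we compute it from $(Z_{\sigma(1)},\dots,Z_{\sigma(n+1)})$. The inequality in Definition~\ref{def:pstar} is preserved under mixtures. It therefore suffices to prove it when $(Z_1,\dots,Z_{n+1})$ equals a fixed vector $(z_1,\dots,z_{n+1})$ and only $\sigma$ is random.

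    Put
    \begin{equation*}
        J=\sigma(n+1),\qquad F_k=\sigma(I_k),\qquad B_k=F_k\cup\{J\}.
    \end{equation*}
    Thus $J$ is the label of the test point, and the $k$-th score is trained on the points with labels outside $B_k$. For $B\subset[n+1]$ of size $|I_k|+1$ and $x\in B$, define
    \begin{equation*}
        S_k(x,B)=\hats_k\big(z_x;(z_y)_{y\notin B}\big).
    \end{equation*}
    By \ref{A:sym}, the order of the training points is irrelevant. Let $c_k(x,B)$ be the count~\eqref{eq:count} for the scores $S_k(\cdot,B)$. Then $C_k=c_k(J,B_k)$. Moreover, given $B_k$, the label $J$ is uniform on $B_k$.

    Let $f$ be any function of $\sigma$ with values in $[0,1]$, and let $\pi=\Ebb[f]$. We shall prove that
    \begin{equation}\label{eq:key}
        2\,\Ebb[f\,(1+L)]\ge(n+2)\pi^2 .
    \end{equation}

    \emph{Step 2: the tests sharing one set $B_k$.}
    Define
    \begin{equation*}
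        q(x)=\Ebb[f\mid J=x],\qquad g_k(x,B)=\Ebb[f\mid J=x,\,B_k=B],
    \end{equation*}
    and put $h_k(x,B)=g_k(x,B)-q(x)$ and $Q_k=\sum_{y\in F_k}q(y)$. Since $C_k$ is a function of $(J,B_k)$ and $J$ is uniform on $B_k$,
    \begin{equation*}
        \Ebb[fC_k]=\Ebb\bigg[\frac1{|B_k|}\sum_{x\in B_k}g_k(x,B_k)\,c_k(x,B_k)\bigg].
    \end{equation*}
    We apply Lemma~\ref{lem:block} inside the expectation, and then turn the average over $x\in B_k$ back into an expectation over $J$. This gives
    \begin{align}
        2\,\Ebb[fC_k]&\ge\Ebb\big[\big(2g_k(J,B_k)-q(J)\big)Q_k\big]-\Ebb\big[h_k(J,B_k)^2\big]\nonumber\\
        &=\Ebb\big[\big(2f-q(J)\big)Q_k\big]-\Ebb\big[h_k(J,B_k)^2\big].\label{eq:onefold}
    \end{align}
    The equality holds because $Q_k$ is also a function of $(J,B_k)$.

    \emph{Step 3: summation over the folds.}
    The label $J$ is uniform on $[n+1]$, so $\sum_xq(x)=(n+1)\pi$. By~\eqref{eq:balance},
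    \begin{equation*}
        \sum_kw_kQ_k=\sum_{i=1}^nq(\sigma(i))=(n+1)\pi-q(J).
    \end{equation*}
    This depends on $\sigma$ only through $J$, and $\Ebb[2f-q(J)\mid J]=q(J)$. Hence
    \begin{equation}\label{eq:linear}
        \sum_kw_k\,\Ebb\big[\big(2f-q(J)\big)Q_k\big]=(n+1)\pi^2-\Ebb[q(J)^2].
    \end{equation}
    Given $J$, the restriction of $\sigma$ to $[n]$ is a uniformly random bijection onto $[n+1]\setminus\{J\}$, and $h_k(J,B_k)=\Ebb[f\mid J,F_k]-\Ebb[f\mid J]$. We apply Lemma~\ref{lem:variance} conditionally on $J$ and use $f^2\le f$, to get
    \begin{equation}\label{eq:quadratic}
        \sum_kw_k\,\Ebb\big[h_k(J,B_k)^2\big]\le2\,\Ebb[\Var(f\mid J)]\le2\pi-2\,\Ebb[q(J)^2].
    \end{equation}
    Multiply~\eqref{eq:onefold} by $w_k$, sum over $k$, and insert~\eqref{eq:linear} and~\eqref{eq:quadratic}. The result is
    \begin{equation*}
        2\,\Ebb[fL]\ge(n+1)\pi^2-2\pi+\Ebb[q(J)^2]\ge(n+2)\pi^2-2\pi,
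    \end{equation*}
    where the last step is Jensen's inequality. This is~\eqref{eq:key}.

    \emph{Step 4: conclusion.}
    Let $P=(1+L)/(n+2)$ and $u>0$, and take $f=\one[P<u]$. By~\eqref{eq:key},
    \begin{equation*}
        \Ebb[(u-P)_+]=u\pi-\Ebb[fP]\le u\pi-\pi^2/2\le u^2/2 .
    \end{equation*}
    So $P$ is a p*-variable. Now~\eqref{eq:two} gives~\eqref{eq:tail}, and also $\Pbb(\hatp\le\alpha)\le2\alpha(n+1)/(n+2)$. For a partition design $L$ is an integer, so $\hatp\le\alpha$ means $1+L\le\lfloor\alpha(n+1)\rfloor$, and~\eqref{eq:partition} follows.
\end{proof}

\begin{remark}[More general scores]
    The proof only uses that the $k$-th scores on $B_k$ are determined by the set $B_k$. The score may therefore also depend, symmetrically, on the fold and the test point together, as the functional ranks used by \cite{Biscio2025} do. Randomized or order-dependent algorithms are covered if every fit uses an independent seed and an independent random ordering of its training points. Indeed, in Step~1 we may draw a seed and an ordering for every pair $(k,B)$ in advance and condition on them.
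\end{remark}

\begin{remark}[Smoothed p-values]
    Consider a partition design for which ties have probability zero. The smoothed p-value is $(\tau+L)/(n+1)$, where $\tau$ is an independent uniform variable on $[0,1]$. We have $\Ebb[\lfloor a-\tau\rfloor+1]=a$ for $a>0$. Applying~\eqref{eq:tail} conditionally on $\tau$, with $a=\alpha(n+1)$, shows that the smoothed p-value also has type I error below $2\alpha$.
\end{remark}

\subsection{Sharpness}

The next two results are proved in \ref{app:examples}. Both use a single nonnegative score satisfying~\ref{A:sym}. The first shows that equality can hold in~\eqref{eq:tail}.

\begin{proposition}\label{prop:exact}
    Consider a partition of $n=2M$ points into two folds of size $M$, and let $t\in\{0,\dots,M\}$ with $M-t$ even. There are exchangeable data and a score for which $\Pbb(L\le t)=2(t+1)/(n+2)$.
\end{proposition}

The second shows that the factor two is needed for iid data when there are many folds, whatever their size. For $K=n$ this is known, with a better rate \citep[Theorem 2]{Barber2021}.

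\begin{proposition}\label{prop:iid}
    Consider a partition into $K\ge2$ folds of any common size, and let $\alpha\in(0,1/2]$. There are iid data and a score for which $\Pbb(\hatp\le\alpha)\ge2\alpha-3K^{-1/3}$.
\end{proposition}

We do not claim that~\eqref{eq:partition} is attained for every pair $(n,K)$.

\section{Application to prediction and novelty detection}\label{sec:applications}

\subsection{Prediction sets and CV+}\label{sec:prediction}

Let $Z_i=(X_i,Y_i)$, and let $\hatp(y)$ be the cross-conformal p-value of the test point $(X_{n+1},y)$. The cross-conformal prediction set is $\{y:\hatp(y)>\alpha\}$.

For CV+, take a partition design and real responses. Let $\hat\mu_k$ be a regression function fitted symmetrically to $\mathcal D_{-k}$, let $k(i)$ be the fold containing $i$, and put $R_i=|Y_i-\hat\mu_{k(i)}(X_i)|$. With $j=\lfloor\alpha(n+1)\rfloor$, the CV+ interval runs from the $j$-th smallest of the numbers $\hat\mu_{k(i)}(X_{n+1})-R_i$ to the $j$-th largest of the numbers $\hat\mu_{k(i)}(X_{n+1})+R_i$, $i\in[n]$. It is the whole line if $j=0$.

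\begin{corollary}[Coverage]\label{cor:coverage}
    Under \ref{A:sym} and \ref{A:exch}, and for every partition design, the cross-conformal set and the CV+ interval each contain $Y_{n+1}$ with probability at least
    \begin{equation*}
        1-\frac{2\lfloor\alpha(n+1)\rfloor}{n+2}>1-2\alpha .
    \end{equation*}
\end{corollary}
\begin{proof}
    For the cross-conformal set this is~\eqref{eq:partition}. For CV+ we use the usual reduction \citep{Barber2021}. If $Y_{n+1}$ lies above the upper or below the lower endpoint, then $R_i<|Y_{n+1}-\hat\mu_{k(i)}(X_{n+1})|$ for all but at most $j-1$ indices $i$. For the absolute residual score this says that $L\le j-1$, and~\eqref{eq:tail} applies.
\end{proof}

Propositions~\ref{prop:exact} and~\ref{prop:iid} carry over to CV+. Take their data as covariates, set all responses to zero, and use their nonnegative score as the regression function. The lower endpoint is then positive exactly when $\hatp\le\alpha$.

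The p*-property also gives access to the randomized and sequential rules of \cite{Wang2024} and \cite{GasparinWang2025}. \cite{Gasparin2025} applied rules of this kind to the fold-wise p-values, which requires $K$ to be small relative to $n$. We can now apply them to $\hatp$ itself, for any $K$.

\begin{corollary}\label{cor:random}
    Assume \ref{A:sym} and \ref{A:exch}.
    \begin{enumerate}[label=(\roman*)]
        \item If $U$ is an independent uniform variable on $[0,1]$, then $\Pbb(\hatp\le2\alpha U)\le\alpha$.
        \item If $\hatp^{(1)},\hatp^{(2)},\dots$ are computed with the same scores from iid random designs, independent of the data, then
        \begin{equation*}
            \Pbb\Big(\frac1r\sum_{l=1}^r\hatp^{(l)}\le\alpha\ \text{ for some }r\ge1\Big)\le2\alpha .
        \end{equation*}
    \end{enumerate}
\end{corollary}
\begin{proof}
    As $\hatp\ge(1+L)/(n+2)$, it is a p*-variable. The probability in (i) equals $\Ebb[(2\alpha-\hatp)_+]/(2\alpha)\le\alpha$. In (ii) the sequence is exchangeable, so its running means form a reverse martingale. Applying the convex function $\phi(v)=(2\alpha-v)_+/\alpha$ gives a nonnegative reverse submartingale, and $\phi\ge1$ on $[0,\alpha]$. Doob's maximal inequality bounds the probability by $\Ebb[\phi(\hatp^{(1)})]\le2\alpha$.
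\end{proof}

\subsection{Multiple testing with a single null sample}

Suppose now that there are $m$ test points. We call $j\in[m]$ a true null if $(Z_1,\dots,Z_n,Z_{n+j})$ is exchangeable. We fit the $K$ scores once and compute the cross-conformal p-value $\hatp_j$ of every test point.

\begin{corollary}[Error control]\label{cor:multiple}
    Assume \ref{A:sym}, and let the design be independent of the data. Apply the following procedures to the values $\min\{1,2\hatp_j\}$, $j\in[m]$. Holm's procedure at level $\alpha$ has family-wise error rate at most $\alpha$. The Benjamini--Hochberg procedure at level $\alpha/\sum_{j=1}^mj^{-1}$ has false discovery rate at most $\alpha$.
\end{corollary}
\begin{proof}
    By Theorem~\ref{thm:main}, $\Pbb(2\hatp_j\le u)\le u$ for every true null $j$ and every $u>0$. The two procedures have the stated guarantees for valid p-values under arbitrary dependence \citep{Holm1979,Benjamini2001}.
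\end{proof}

The absence of an additive term is essential here, since a union bound multiplies that term by $m$. One could instead use twice the average of the fold-wise p-values, but with equal folds this is never smaller than $2K/(n+K)$. Holm's procedure could then make no rejection unless $n+K\ge2Km/\alpha$. With Corollary~\ref{cor:multiple} the requirement is $n+1\ge2m/\alpha$, which is about $K$ times fewer null observations.

\section{Numerical comparison}\label{sec:numerical}

Table~\ref{tab:bounds} evaluates the two upper bounds on $\Pbb(\hatp\le\alpha)$ from their formulas. The gain is appreciable at conventional levels when $n$ is moderate. It is largest at the small levels needed for multiple testing, where the additive term dominates the earlier bound.

\begin{table}[ht]
    \centering
    \begin{tabular}{rrlcc}
        \toprule
        $n$ & $K$ & $\alpha$ & Theorem~\ref{thm:known} & Theorem~\ref{thm:main}\\
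        \midrule
        100 & 5 & 0.1 & 0.2686 & 0.1961\\
        100 & 10 & 0.05 & 0.1818 & 0.0980\\
        1000 & 20 & 0.01 & 0.0569 & 0.0200\\
        2500 & 10 & 0.001 & 0.0092 & 0.0016\\
        2500 & 50 & 0.001 & 0.0212 & 0.0016\\
        \bottomrule
    \end{tabular}
    \caption{Guaranteed type I error, or miscoverage, for $K$ folds of equal size. The earlier bound is the first inequality of Theorem~\ref{thm:known}, and the new one is~\eqref{eq:partition}.}
    \label{tab:bounds}
\end{table}

\section{Conclusion}\label{sec:conclusion}

We have shown that cross-conformal prediction and CV+ have coverage above $1-2\alpha$ for every number of folds, so the choice of $K$ does not affect this guarantee. The proof compares Monte Carlo tests that share a null sample, one fold at a time. It also shows that the cross-conformal p-value is a p*-variable, which makes it usable in multiple testing.

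The argument relies on the balance condition~\eqref{eq:balance} and on folds chosen independently of the data. It would be of interest to treat designs in which some observations are held out more often than others, and folds that are stratified by the response.

\appendix

\section{On the variance explained by the folds}\label{app:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
    Put $h_k=\Ebb[f\mid\rho(I_k)]-\Ebb[f]$, $H=\sum_kw_kh_k$ and $v=\sum_kw_k\Ebb[h_k^2]$. We must show that $v\le2\Var(f)$. Since $\Ebb[fh_k]=\Ebb[h_k^2]$, we have $v=\operatorname{Cov}(f,H)$, and so $v^2\le\Var(f)\Var(H)$. It is therefore enough to prove that
    \begin{equation}\label{eq:dual}
        \Var(H)\le2v .
    \end{equation}

    List the labels as $y_1,\dots,y_n$, and reveal their positions $T_j=\rho^{-1}(y_j)$ one at a time. Let $\mathcal F_j$ be the $\sigma$-field generated by $T_1,\dots,T_j$, with $\mathcal F_0$ trivial, and put
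    \begin{equation*}
        \Delta_{k,j}=\Ebb[h_k\mid\mathcal F_j]-\Ebb[h_k\mid\mathcal F_{j-1}].
    \end{equation*}
    Given $\mathcal F_j$, the set $\rho(I_k)$ consists of the labels $y_i$ with $i\le j$ and $T_i\in I_k$, completed to size $|I_k|$ by a uniformly random subset of $\{y_{j+1},\dots,y_n\}$. Hence $\Ebb[h_k\mid\mathcal F_j]$ is a function of the indicators $\one[T_i\in I_k]$, $i\le j$.

    Now fix $j$ and condition on $\mathcal F_{j-1}$. Then $T_j$ is uniform on the unused positions, and $\Delta_{k,j}=\delta_k(T_j)$. The function $\delta_k$ has mean zero, and it is constant on the unused positions inside $I_k$ and on those outside $I_k$. Let $T$ and $T'$ be independent and uniform on the unused positions. The difference $\delta_k(T)-\delta_k(T')$ vanishes unless exactly one of $T,T'$ belongs to $I_k$. By~\eqref{eq:balance}, the indices $k$ for which this happens have total weight at most $2$. The Cauchy--Schwarz inequality gives
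    \begin{equation*}
        \Big(\sum_kw_k\big(\delta_k(T)-\delta_k(T')\big)\Big)^2\le2\sum_kw_k\big(\delta_k(T)-\delta_k(T')\big)^2 .
    \end{equation*}
    Taking expectations and dividing by two, we obtain
    \begin{equation*}
        \Ebb\Big[\Big(\sum_kw_k\Delta_{k,j}\Big)^2\Bigm|\mathcal F_{j-1}\Big]\le2\sum_kw_k\,\Ebb\big[\Delta_{k,j}^2\mid\mathcal F_{j-1}\big].
    \end{equation*}
    Take expectations once more and sum over $j$. By the orthogonality of martingale differences, the left side becomes $\Var(H)$ and the right side becomes $2v$. This proves~\eqref{eq:dual}.
\end{proof}

\section{Worst-case examples}\label{app:examples}

The first example uses the cyclic ranking behind the theorem of \cite{Chung1949}, which also defines the lexical matchings of \cite{Kierstead1988}.

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
    Let the data be a uniformly random ordering of $[2M+1]$. For $B\subset[2M+1]$ with $|B|=M+1$, define
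    \begin{equation*}
        H_B(x)=\sum_{y\le x}\big(2\cdot\one[y\in B]-1\big)-\frac{x}{2M+1},\qquad x\in[2M+1].
    \end{equation*}
    These values have distinct fractional parts. Consequently
    \begin{equation*}
        \nu(x,B)=\big|\{y\in B:H_B(y)>H_B(x)\}\big|
    \end{equation*}
    maps $B$ bijectively onto $\{0,\dots,M\}$. We claim that, for $x\in B$ and $B'=([2M+1]\setminus B)\cup\{x\}$,
    \begin{equation}\label{eq:complement}
        \nu(x,B)+\nu(x,B')=M .
    \end{equation}

    To see this, read the $2M$ points following $x$ in cyclic order as a path started at height zero, with an up-step for each point of $B$ and a down-step for each other point. The path has $M$ up-steps and ends at height zero. Since $H_B(2M+1)=0$, the function $H_B$ extends periodically. If $y$ is the $j$-th point read, then $H_B(y)-H_B(x)$ equals the height after $j$ steps minus $j/(2M+1)$. Thus $\nu(x,B)$ counts the up-steps ending at height at least $1$.

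    Replacing $B$ by $B'$ reflects the path, so $\nu(x,B')$ counts the down-steps of the original path that end at height at most $-1$. A closed path moves between two adjacent heights equally often in each direction. Hence $\nu(x,B')$ is also the number of up-steps ending at height at most $0$, and~\eqref{eq:complement} follows.

    Put $a=(M-t)/2$, and let $\varphi(\nu)\in\{0,\dots,M\}$ be the residue of $\nu-a$ modulo $M+1$. A training set of $M$ points determines its complement $B$. We give $x\in B$ the score $M-\varphi(\nu(x,B))$, and we let the score be zero in all other cases. With $J$ the test point and $B_k$ the union of the $k$-th fold and $\{J\}$, we then have $C_k=\varphi(\nu(J,B_k))$.

    The rank $\nu(J,B_1)$ is uniform on $\{0,\dots,M\}$, so it belongs to $\{a,\dots,a+t\}$ with probability $(t+1)/(M+1)$. On this event, $\nu(J,B_2)=M-\nu(J,B_1)$ belongs to the same set by~\eqref{eq:complement}, and $L=M-2a=t$. Therefore $\Pbb(L\le t)\ge2(t+1)/(n+2)$. The reverse inequality is~\eqref{eq:tail}.
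\end{proof}

The second example uses a score driven by a modular sum over the training points, a device that also appears in \cite{Bian2023}.

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
    Put $\varepsilon=K^{-1/3}$ and $\gamma=2\alpha-2\varepsilon$. We may assume that $2\alpha>3\varepsilon$, as otherwise there is nothing to prove. Then $\gamma\in(0,1)$, $K>27$ and $n\varepsilon\ge K^{2/3}>2$.

    Let $Z_i=(U_i,V_i,W_i)$ be iid uniform on $[0,1)^3$, and write $\langle\cdot\rangle$ for the fractional part. Define
    \begin{equation*}
        \hats\big((u,v,w);\mathcal D\big)=\one[u\le\gamma]\,\Big(1+\Big\langle v+\sum_{Z_i\in\mathcal D}W_i\Big\rangle\Big).
    \end{equation*}
    The fold sums $\langle\sum_{i\in I_k}W_i\rangle$ are iid uniform. The vector with entries $\Theta_k=\langle\sum_{i\in[n]\setminus I_k}W_i\rangle$ is their image, modulo one, under the integer matrix with zeros on the diagonal and ones elsewhere. This matrix has determinant $\pm(K-1)\ne0$, so it preserves the uniform law on the torus. Hence $\Theta_1,\dots,\Theta_K$ are iid uniform, and they are independent of all the $U_i$ and $V_i$.

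    Condition on the event $U_{n+1}\le\gamma$. The variables $\xi_k=1-\langle V_{n+1}+\Theta_k\rangle$ are iid uniform. Given $V_{n+1}$ and the $\Theta_k$, the counts $C_k$ are independent and binomial with parameters $M=n/K$ and $\gamma\xi_k$. So the $C_k$ are iid with values in $[0,M]$ and mean $M\gamma/2$. It follows that $L$ has mean $n(\alpha-\varepsilon)$ and variance at most $KM^2/4=n^2/(4K)$. By Chebyshev's inequality and $n\varepsilon-1\ge n\varepsilon/2$,
    \begin{equation*}
        \Pbb\big(L>\alpha n-1\mid U_{n+1}\le\gamma\big)\le\frac{n^2/(4K)}{(n\varepsilon-1)^2}\le\frac1{K\varepsilon^2}=\varepsilon .
    \end{equation*}
    Since $L\le\alpha n-1$ implies $\hatp\le\alpha$, we conclude that $\Pbb(\hatp\le\alpha)\ge\gamma(1-\varepsilon)\ge2\alpha-3\varepsilon$.
\end{proof}

\end{document}
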